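# The biased Erdős–Faudree problem and cyclic subsets of dense regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let h(G,p) be the probability that a p-random set of vertices induces a Hamiltonian subgraph of G. For every fixed p and every d > n/2, we determine asymptotically the minimum of h(G,p) over d-regular graphs on n vertices. This solves a problem of Draganić, Keevash and Müyesser, also posed by Hunter, Liu, Milojević and Sudakov. For d = n/2+1 the minimum is min{1/2, erf √(p/(1−p))} + o(1), and the extremal graphs change at p = 0.1853…. We also show that K_{n/2,n/2} is the unique minimiser for d = n/2 and large n. Finally, for every linear degree d, the minimum over Hamiltonian d-regular graphs has order n^{−⌊n/(2d)⌋/2}.

## 1. Introduction

Throughout, p ∈ (0,1) is fixed, q = 1−p, and Φ is the standard normal distribution function. The random set S ⊆ V(G) contains each vertex independently with probability p, and

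$$h(G,p)=\mathbb P(G[S]\text{ is Hamiltonian}).$$

When discussing d-regular graphs on n vertices we assume that d < n and nd is even.

### Previous results

Erdős and Faudree [2] asked whether h(G,1/2) is bounded away from zero for (n/2+1)-regular graphs on n vertices. Draganić, Keevash and Müyesser [1] proved that the minimum is 1/2+o(1).

For d ≥ n/2, let 𝒢(n,d) be the family of d-regular n-vertex graphs with an independent set of size n−d. Such a set is completely joined to the other d vertices, which induce a (2d−n)-regular graph. It is shown in [1] that, for large n, the Erdős–Faudree minimum is attained in 𝒢(n,n/2+1).

The authors of [1, §6] ask about h(G,p) for other p and d. For d = n/2+1 they suggest that, as p decreases, there may be a phase transition at which a construction built from stars becomes optimal. Hunter, Liu, Milojević and Sudakov [6] solved the tournament analogue for all p. They restate the graph problem as open [6, §6], noting that the arguments of [1] do not seem to generalise readily.

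For smaller degrees, the best results we know are due to Liu, Niu, Wang and Yan [9]. For d = n/2 they prove h(G,1/2) ≥ 2^{−o(n)}. For εn ≤ d < n/2 they prove that at least (s−o(1))2^{n/s} subsets induce Hamiltonian graphs, where s = ⌊n/(d+1)⌋. This is sharp for disjoint unions of equal cliques.

### New results

**Theorem 1.** Fix p ∈ (0,1). Uniformly for n/2 < d < n, and with r = 2d−n, the minimum of h(G,p) over d-regular graphs on n vertices is

$$\min\left\{\Phi\!\left(r\sqrt{\frac{p}{qn}}\right),\ 2\Phi\!\left(\sqrt{\frac{rp}{q}}\right)-1\right\}+o(1).$$

In particular, for d = n/2+1 it is min{1/2, erf √(p/q)} + o(1).

Put z = Φ^{−1}(3/4) = 0.6744… and p_r = z²/(r+z²). Thus p₂ = 0.1853….

**Theorem 2.** Fix p ∈ (0,1) and an integer r ≥ 0. Let n be large and d = (n+r)/2. Consider the d-regular n-vertex graphs that minimise h(G,p).

- (a) Let r ≥ 1. If p > p_r, every minimiser belongs to 𝒢(n,d). If p < p_r, none does.
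- (b) If r = 0, the unique minimiser is K_{d,d}.

So the phase transition suggested in [1] occurs, at p₂. Below p₂ the star construction of [1] is asymptotically optimal (see Section 4.3). Part (b) replaces the bound 2^{−o(n)} of [9] by an exact result.

**Theorem 3.** Fix ε, p ∈ (0,1). There are c, C > 0 such that the following holds for large n and d ≥ εn. Every d-regular graph G on n vertices satisfies

$$h(G,p)\ge c\,n^{-\frac12\lfloor n/(2d)\rfloor}\qquad\text{or}\qquad h(G,p)\le e^{-cn}.$$

The first alternative holds if G is Hamiltonian or ⌈4/ε²⌉-connected. Conversely, for all such n and d, some Hamiltonian d-regular graph on n vertices has h(G,p) ≤ C n^{−⌊n/(2d)⌋/2}.

As we recall it, the suggestion that a polynomial bound of this form should hold under a connectivity assumption also comes from [1]. We know of no earlier proof.

### Method

We start from the key idea of Sun, Wei and Yang's work on clique factors [11, Lemma 4.5], which develops a lemma of [1]. Exact regularity forces the edges that violate an extremal partition to have vertex cover number Ω(√n). This is the scale on which the part sizes of S fluctuate, so those edges can repair the imbalance.

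Passing from a cover to a matching and then sampling loses constant factors, including a factor p. We instead use a capacitated fractional cover. It satisfies a sharp product inequality (Lemma 7), and its dual rounds to a linear forest in G[S] with no asymptotic loss (Lemma 5). In Theorem 3, a many-part form of the cover argument gives the correct exponent when n/(2d) is just below an integer.

### Conventions

We write e(X,Y) for the number of ordered adjacent pairs in X×Y, and d_F(X) = Σ_{v∈X} d_F(v). A *linear forest* is a possibly empty union of vertex-disjoint nontrivial paths. The maximum number of edges of a linear forest in H is lf(H).

An event holds *with very high probability* (wvhp) if it fails with probability O(n^{−K}) for every fixed K. All estimates are uniform in G.

We use the inequalities of Hoeffding and McDiarmid, and the central and local limit theorems for sums of independent Bernoulli variables. The local theorem is used in the following form. If A, B are disjoint, N = |A|+|B| → ∞ and D = |A∩S|−|B∩S|, then uniformly over integers j,

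$$\mathbb P(D=j)=\frac{\exp\big(-(j-\mathbb ED)^2/(2pqN)\big)+o(1)}{\sqrt{2\pi pqN}}.\tag{1}$$

## 2. A Hamiltonicity criterion for G[S]

Consider a partition of an n-vertex graph into m = k+ℓ *parts* V₁,…,V_k, W₁,…,W_ℓ, where each W_j is split as A_j ∪ B_j. The sets V_i, A_j and B_j are the *classes*. An edge is *stray* unless it lies inside some V_i or joins some A_j to B_j.

Following Kühn, Lo, Osthus and Staden, this is a *weak robust partition* with parameters (ρ,ν,τ,η) if the following hold.

- **(P1)** Each class has at least √ρ·n vertices, each part meets at most ρn² stray edges, and ||A_j|−|B_j|| ≤ ρn for all j.
- **(P2)** Let (X,Y,U) be (V_i,V_i,V_i) or (A_j,B_j,W_j). For every T ⊆ X with τ|X| ≤ |T| ≤ (1−τ)|X|, at least |T|+ν|U| vertices of Y have at least ν|U| neighbours in T.
- **(P3)** Each part induces minimum degree at least ηn, and each G[A_j,B_j] has minimum degree at least ηn/2.

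The *reduced multigraph* of a linear forest F has the m parts as vertices. Each path of F gives one edge or loop, joining the parts that contain its ends. Call F *connecting* if this multigraph is connected and all its degrees are even.

We use two results from [7]. Both are restated in [8, §4].

**Theorem A** ([7, Theorem 3.1]). Given ε, τ > 0 and a nondecreasing f:(0,1)→(0,1), there is n₀ such that the following holds. Every d-regular graph on n ≥ n₀ vertices with d ≥ εn has a partition satisfying (P1) and (P2), for some 1/n₀ ≤ ρ ≤ ν ≤ τ with ρ ≤ f(ν). Moreover:

- k+2ℓ ≤ (1+ρ^{1/3})n/d;
- each part induces minimum degree at least d/m;
- each vertex of W_j has at least as many neighbours in the other class of W_j as in its own.

**Theorem B** ([7]; see [8, §4.3]). Let 1/n ≪ ρ, γ ≪ ν ≤ τ ≪ η < 1. Suppose an n-vertex graph has a weak robust partition with parameters (ρ,ν,τ,η), and a nonempty connecting linear forest F on at most γn vertices. Suppose that for each j, the classes A_j and B_j contain the same positive number of ends of F, and |A_j∖V(F)| = |B_j∖V(F)|. Then the graph is Hamiltonian.

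**Proposition 4.** Fix ε, p ∈ (0,1) and put η = ε²/2. There is ρ₀ > 0 such that, for large n, every d-regular n-vertex graph G with d ≥ εn has a partition as above and a number ρ ∈ [ρ₀, 10^{−6}ε⁴] with these properties.

- (a) We have m ≤ 2/ε and k+2ℓ ≤ n/d+1/2. There are at most mρn² stray edges, and ||A_j|−|B_j|| ≤ ρn for all j.
- (b) Every vertex lies in at least ηn/2 non-stray edges, and every class has at least ηn/2 vertices. Every vertex of W_j has at most d/2 neighbours in its own class.
- (c) Wvhp the following implication holds. If G[S] contains a connecting linear forest F with at most √ρ·n edges such that

$$d_F(A_j)-d_F(B_j)=2\big(|A_j\cap S|-|B_j\cap S|\big)\quad\text{for all }j,\tag{2}$$

  then G[S] is Hamiltonian.

*Proof.* Choose τ ≪ η. Apply Theorem A with f so small that ρ ≤ 10^{−6}ε⁴, √ρ ≤ pη/20, and Theorem B applies with the parameters

$$(\rho',\nu',\tau',\eta',\gamma)=(2\rho/p^2,\ \nu/3,\ 2\tau,\ \eta/2,\ 4\sqrt\rho/p).$$

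Put ρ₀ = 1/n₀. Then (a), (b) and (P3) follow directly from Theorem A.

We claim that wvhp the induced partition of G[S] is weak robust with parameters (ρ′,ν′,τ′,η′). Properties (P1) and (P3) follow from concentration of class sizes and degrees.

For (P2) we use the Frieze–Kannan lemma [4], as in [1, 11]. For any fixed ξ > 0 it gives a partition of V(G) into a bounded number of cells, and numbers c_{PQ} ∈ [0,1] indexed by pairs of cells, such that

$$\Big|e(T,Z)-\sum_{P,Q}c_{PQ}|T\cap P||Z\cap Q|\Big|\le \xi n^2\quad\text{for all }T,Z\subseteq V(G).$$

Take ξ = (pρ₀η)²/24. By refining the cells and keeping the same numbers, we may assume that each cell lies in one class. Order each cell, and call a union of initial segments of cells *canonical*. There are n^{O(1)} canonical sets.

Fix (X,Y,U) as in (P2). For canonical T′ ⊆ X, let R(T′) be the set of vertices of Y with at least ν|U| neighbours in T′. Wvhp, every set Z that is a cell or one of the sets R(T′) satisfies ||Z∩S|−p|Z|| ≤ n^{2/3}.

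Now let T ⊆ X∩S satisfy 2τ|X∩S| ≤ |T| ≤ (1−2τ)|X∩S|. Choose a canonical T′ ⊆ X with |T∩P| = p|T′∩P|+O(n^{2/3}) for every cell P. Then τ|X| ≤ |T′| ≤ (1−τ)|X|, and

$$|e(T,Z)-p\,e(T',Z)|\le3\xi n^2\quad\text{for all }Z.$$

Let Z consist of the vertices of R(T′) with fewer than pν|U|/2 neighbours in T. Then |Z|·pν|U|/2 ≤ 3ξn², so |Z| ≤ pν|U|/4. Hence at least

$$p(|T'|+\nu|U|)-n^{2/3}-|Z|\ \ge\ |T|+p\nu|U|/2$$

vertices of Y∩S have at least pν|U|/2 neighbours in T. Since pν|U|/2 ≥ ν′|U∩S|, the claim follows.

Let F be as in (c). If F is empty, then m = 1, and we replace F by one non-stray edge of G[S]. Every part now contains a positive even number of ends. If one class of W_j contains 2t more ends than the other, extend t of its ends by one edge each, to unused vertices of S in the other class. This can be done greedily by (P3).

These changes preserve (2) and the connecting property. The resulting forest has at most 3√ρ·n ≤ γ|S| vertices. Since A_j and B_j contain equally many ends, (2) says that they contain equally many vertices of S∖V(F). So Theorem B applies to G[S]. ∎

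## 3. Linear forests in random vertex sets

Put θ = n^{−1/4}, and let H have at most n vertices. A *weighting* of H assigns a weight x_{uv} = x_{vu} ∈ [0,θ] to every edge uv, and weight zero to other pairs. Write x(u) = Σ_v x_{uv} and |x| = Σ_u x(u).

Let μ(H) be the maximum of |x| over weightings with x(u) ≤ 1 for all u. Then

$$\mu(H)=\min_{I,J\subseteq V(H)}\Big(|V(H)\setminus I|+|V(H)\setminus J|+\theta\,e(I,J)\Big).\tag{3}$$

To see this, take two copies of V(H). Join a source to the first copy, and the second copy to a sink, by arcs of capacity 1. For each ordered adjacent pair add an arc of capacity θ from the first copy to the second. A flow can be symmetrised without changing its value, so (3) is the max-flow min-cut theorem.

The next proof builds paths from matchings between random layers, a device familiar from work on linear arboricity such as [3].

**Lemma 5.** Fix δ, π₀ ∈ (0,1). Let T contain each vertex v of H independently with probability π_v ≥ π₀. Let x be a weighting with x(v) ≤ π_v for all v. Then wvhp

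$$\operatorname{lf}(H[T])\ge(1-\delta)|x|-n^{1/4}.$$

Moreover, for some C = C(δ,π₀),

$$\mathbb E\min\{\operatorname{lf}(H[T]),\,C|x|\}\ge(1-\delta)|x|-o(1).$$

*Proof.* Assume |x| > 0, and let Λ = ⌈3/δ⌉. Place each vertex of T independently and uniformly in one of the layers T₁,…,T_Λ. Put y_{uv} = Λx_{uv}/(π_uπ_v).

For each u and i, the sum Σ_{v∈T_i} y_{uv} has mean x(u)/π_u ≤ 1. Also Σ_v y_{uv}² = O(θ). By Hoeffding's inequality, wvhp all these sums are at most 1+1/Λ.

On this event, y/(1+1/Λ) restricts to a fractional matching of each bipartite graph H[T_i,T_{i+1}]. By König's theorem, that graph has a matching of size at least Y_i/(1+1/Λ), where

$$Y_i=\sum_{u\in T_i,\ v\in T_{i+1}}y_{uv}.$$

The union of these matchings is a linear forest. Thus wvhp

$$\operatorname{lf}(H[T])\ge Y:=\frac{Y_1+\dots+Y_{\Lambda-1}}{1+1/\Lambda}.$$

We have 𝔼Y_i = |x|/Λ, so 𝔼Y ≥ (1−δ)|x|. Also Y ≤ Λ|x|/π₀² = O(n) always. This proves the second assertion.

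Changing the outcome at one vertex v changes Y_i by O(x(v)), and Σ_v x(v)² ≤ |x|. Apply McDiarmid's inequality with deviation t = |x|/Λ²+n^{1/4}/Λ. Since t² ≥ 4|x|n^{1/4}/Λ³, wvhp Y_i ≥ |x|/Λ−t for all i. In that case

$$Y\ge\frac{\Lambda-1}{\Lambda+1}\Big((1-1/\Lambda)|x|-n^{1/4}\Big)\ge(1-\delta)|x|-n^{1/4}.\qquad∎$$

## 4. Proof of Theorem 1

In this section and the next, G is d-regular and r = 2d−n ≥ 0. Put σ = √(pqn). Apply Proposition 4 with ε = 1/2. Then (k,ℓ) is (1,0), (2,0) or (0,1).

### 4.1 The cover inequalities

The count in the next lemma is a variant of ones in [1, 9].

**Lemma 6.** If ℓ = 0, then h(G,p) = 1−o(1).

*Proof.* If k = 1, apply Proposition 4(c) with F empty.

Let k = 2. Let X be the vertex set of a maximal matching between V₁ and V₂, and put s = |X|. We claim that s ≥ √d. We may assume that both sets V_i∖X are nonempty, since otherwise s is linear in n.

Write |V_i∖X| = d+1−a_i, so that a₁+a₂ = s+r+2. Every vertex of V_i∖X has at least a_i neighbours in X. Hence a₁, a₂ ≤ s, and so both are positive. Counting edges into X gives

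$$ds\ge\sum_i a_i(d+1-a_i)\ge d(s+2)-2s^2,$$

which proves the claim.

Thus wvhp S contains two edges of the matching. They form a connecting linear forest, so Proposition 4(c) applies. ∎

Now suppose (k,ℓ) = (0,1), with classes A and B. Define

$$\Delta=|A|-|B|,\qquad a=\mu(G[A])-\Delta,\qquad b=\mu(G[B])+\Delta.$$

Interchanging A and B interchanges a and b.

**Lemma 7.**

- (i) a, b ≥ max{|Δ|, r}. In particular μ(G[A]) ≤ 2a and μ(G[B]) ≤ 2b.
- (ii) (a+r)(b+r) ≥ rn − 2n^{1/4}(a+b).

*Proof.* (i) By symmetry assume Δ ≥ 0. Then b ≥ Δ. Regularity gives 2e(G[A])−2e(G[B]) = dΔ. Give each edge of G[A] weight 2/d. By Proposition 4(b), each vertex has total weight at most 1. Hence μ(G[A]) ≥ 4e(G[A])/d ≥ 2Δ, so a ≥ Δ.

The minimum degrees of G[A] and G[B] are at least (r+Δ)/2 and (r−Δ)/2 respectively. Since e(G[A]) ≤ ρn², we have r+Δ ≤ 8ρn. To prove a, b ≥ r, it therefore suffices to show the following: if H has N ≥ n/3 vertices and minimum degree at least t, where t ≤ n/12, then μ(H) ≥ 2t.

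Take I, J optimal in (3). If either has size less than N/2, then μ(H) ≥ N/2 ≥ 2t. Otherwise e(I,J) is at least (N/2)·max{0, t−(N−|J|)}, and the same holds with I in place of J. As θN/4 ≥ 1, averaging these two bounds gives

$$\theta e(I,J)\ge 2t-(N-|I|)-(N-|J|),$$

as required.

(ii) Take I, J ⊆ A and I′, J′ ⊆ B optimal in (3) for G[A] and G[B]. Label them so that |I| ≥ |J| and |I′| ≥ |J′|. Then

$$E:=e(I,J)+e(I',J')\le n^{1/4}(a+b).$$

Count ordered adjacent pairs whose first vertex lies in I∪I′, according to whether the second lies in J∪J′. By regularity,

$$d(|I|+|I'|)\le E+|I||J'|+|I'||J|+d(n-|J|-|J'|).$$

Substitute i = d−|I|, j = d−|J|, i′ = d−|I′| and j′ = d−|J′|. The linear terms cancel, leaving dr ≤ E+ij′+i′j. Since (i−j)(i′−j′) ≥ 0, we get

$$(i+j)(i'+j')\ge2(ij'+i'j)\ge 2dr-2E\ge rn-2E.$$

Finally,

$$i+j=r-\Delta+|A\setminus I|+|A\setminus J|\le a+r,$$

and similarly i′+j′ ≤ b+r. The numbers i+j and i′+j′ have sum at least 2r, so they are not both negative. Their product is therefore at most (a+r)(b+r). ∎

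### 4.2 The lower bound

**Lemma 8.** If α, β, λ > 0 and αβ ≥ λ², then Φ(α)+Φ(β) ≥ min{3/2, 2Φ(λ)}. If 2Φ(λ) > 3/2, then Φ(α)+Φ(β) > 3/2.

*Proof.* By monotonicity it suffices to consider g(u) = Φ(λe^u)+Φ(λe^{−u}) for u ≥ 0. Its derivative has the sign of 2u−λ² sinh 2u. This function is strictly concave on [0,∞), vanishes at 0, and tends to −∞. So g increases on a possibly trivial initial interval, and then strictly decreases to its limit 3/2. ∎

By Lemma 6 we may assume (k,ℓ) = (0,1). Put

$$D=|A\cap S|-|B\cap S|,\qquad L_A=\operatorname{lf}(G[A\cap S]),\qquad L_B=\operatorname{lf}(G[B\cap S]).$$

The variable D has mean pΔ and variance σ², and wvhp |D| ≤ √ρ·n. A linear forest with |D| edges inside the larger of A∩S and B∩S is connecting and satisfies (2). Thus, wvhp,

$$-L_B\le D\le L_A\quad\Longrightarrow\quad G[S]\text{ is Hamiltonian}.\tag{4}$$

Apply Lemma 5 to p times an optimal weighting of G[A], and likewise for G[B]. By Lemma 7(i), for each fixed δ > 0, wvhp

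$$L_A\ge p\Delta+(1-2\delta)pa-n^{1/4},\qquad L_B\ge-p\Delta+(1-2\delta)pb-n^{1/4}.\tag{5}$$

As δ → 0, we have Φ((1−2δ)t) → Φ(t) uniformly in t. So (4), (5) and the central limit theorem give

$$h(G,p)\ge\Phi(pa/\sigma)+\Phi(pb/\sigma)-1-o(1).\tag{6}$$

Suppose that some sequence of graphs with r ≥ 1 and n → ∞ violates the lower bound of Theorem 1 by a fixed amount. Pass to a subsequence on which pa/σ → α and pb/σ → β, with α, β ∈ [0,∞].

If α or β is infinite, then (6) and a, b ≥ r give h(G,p) ≥ Φ(pr/σ)−o(1). This is the first term in Theorem 1, a contradiction.

Otherwise a, b = O(√n). Since r ≤ a, Lemma 7(ii) gives rn = O(n), so we may assume that r is constant. Lemma 7(ii) then gives αβ ≥ rp/q. By (6) and Lemma 8,

$$h(G,p)\ge\min\{1/2,\ 2\Phi(\sqrt{rp/q})-1\}-o(1).$$

Since Φ(pr/σ) → 1/2, this is again a contradiction.

### 4.3 The constructions

An independent set in a Hamiltonian graph contains at most half of the vertices. Write D_t for a random variable distributed as |A∩S|−|B∩S|, where A, B partition n vertices and |A|−|B| = t.

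*First construction.* The family 𝒢(n,d) is nonempty because r < d and rd is even. Every G₀ ∈ 𝒢(n,d) satisfies

$$h(G_0,p)\le\mathbb P(D_r\ge0)=\Phi(pr/\sigma)+o(1).\tag{7}$$

*Second construction.* The second term in Theorem 1 tends to 1 as r → ∞, so it remains to attain it for fixed r ≥ 1. Let s = ⌈√(rd/2)⌉. Take a complete bipartite graph with classes A, B of size d−s, and a further set X of 2s−r vertices. Put any graph with s²−rd/2 edges on X. This is possible for large n, since 0 ≤ s²−rd/2 < 2s.

Form a list in which each v ∈ X appears d−d_X(v) times consecutively, where d_X(v) is its degree inside X. The length of the list is

$$(2s-r)d-(2s^2-rd)=s\,|A\cup B|.$$

Join the entries of the list to the vertices of A∪B in cyclic order. No edge is repeated, since d ≤ |A∪B|. The result is a d-regular graph G₁ on n vertices.

Both A and B are independent. So Hamiltonicity of G₁[S] requires ||A∩S|−|B∩S|| ≤ |X∩S|. With probability 1−o(1), the right side is (1+o(1))p√(rn). Hence

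$$h(G_1,p)\le2\Phi(\sqrt{rp/q})-1+o(1).$$

This completes the proof of Theorem 1. ∎

The star construction of [1] has r = 2. It also consists of two equal independent sets and √(2n) further vertices, so the same upper bound applies to it.

## 5. Proof of Theorem 2

Put κ = 1/(σ√(2π)).

### Part (b)

By (1), h(K_{d,d},p) ≤ (1+o(1))κ. Let G be any other d-regular graph on 2d vertices. By Lemma 6 we may assume (k,ℓ) = (0,1).

If |Δ| ≥ n^{1/3}, then a, b ≥ n^{1/3}. By (4) and (5), wvhp G[S] is Hamiltonian whenever |D−pΔ| ≤ 1. Thus h(G,p) ≥ (2−o(1))κ.

Suppose |Δ| < n^{1/3}. Since G is not bipartite, there is an edge uv inside a class, say A. The condition in (4) holds if D = 0. It also holds if u, v ∈ S and D = 1. By (1), h(G,p) ≥ (1+p²−o(1))κ.

In both cases h(G,p) > h(K_{d,d},p) for large n.

### Part (a), p < p_r

Here 2Φ(√(rp/q))−1 < 1/2, so by Theorem 1 the minimum tends to a limit below 1/2.

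Let G₀ ∈ 𝒢(n,d), with independent set B of size n−d and complement A. The r-regular graph G₀[A] has a matching of linear size, and wvhp so does G₀[A∩S]. As A is completely joined to B, wvhp G₀[S] is Hamiltonian whenever |A∩S| ≥ |B∩S|. Hence h(G₀,p) = 1/2+o(1), and G₀ is not a minimiser.

### Part (a), p > p_r

Suppose there are arbitrarily large minimisers G with no independent set of size n−d. By (7),

$$h(G,p)\le\mathbb P(D_r\ge0)=1/2+o(1).\tag{8}$$

So (k,ℓ) = (0,1). Pass to limits α, β as in Section 4.2. They cannot both be finite, by (6), Lemma 7(ii) and the strict part of Lemma 8. By symmetry assume α = ∞. Then (6) and (8) force β = 0. Thus

$$1\le r\le b=o(\sqrt n),\qquad |\Delta|\le b\le a.$$

**The event D > L_A is negligible.** Lemma 7(ii) gives n ≤ 4a(b+n^{1/4}). Put w = (b+n^{1/4})/√n, which tends to 0. By (5) and Hoeffding's inequality,

$$\mathbb P(D>L_A)\le e^{-\Omega(1/w^2)}+o(1/n)=O(w^3)=o(b\kappa).\tag{9}$$

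**Claim.** Put c = p²/(8r). There are a set K ⊆ B of size O(n^{3/4}) and an integer-valued function L of S∩K such that 0 ≤ L ≤ L_B, max L = o(√n), and

$$\mathbb EL\ge p(r-\Delta)+cb.$$

*Proof.* First suppose b ≥ 4r. Write μ = μ(G[B]), so μ ≤ 2b. Choose an optimal weighting x of G[B] that is a vertex of the feasible polytope. At most μ/(2θ) edges have weight θ. The number of edges with weight in (0,θ) is at most the number of vertices with x(v) = 1, which is at most μ. So x is supported on a set K of O(n^{3/4}) vertices.

Apply the second assertion of Lemma 5 to px with δ = 1/4, and put L = min{lf(G[K∩S]), ⌈Cpμ⌉}. Since μ = b−Δ ≤ 2b,

$$\mathbb EL\ge\tfrac34p\mu-o(1)\ge-p\Delta+\tfrac12pb-o(1)\ge p(r-\Delta)+\tfrac15pb.$$

Now suppose b < 4r. Then t = (r−Δ)/2 = d−|A| is a bounded integer, and G[B] has minimum degree at least t. We take L = lf(G[K∩S]). It suffices to find K of size O(log n) with 𝔼L ≥ 2pt+p²−o(1).

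If t < 0, take K empty. If t ≥ 0 and G[B] has a matching with ⌈(2t+1)/p²⌉ edges, take its vertex set.

Otherwise G[B] has a vertex cover of bounded size. Every other vertex of B has at least t neighbours in this cover. So some t-subset Z of the cover has Ω(n) common neighbours in B. Since |B∖Z| = n−d, the set B∖Z contains an edge. Take this edge together with t stars centred at the vertices of Z, each with ⌈log n⌉ leaves in B, all vertex-disjoint. Let K be their vertex set. The edge contributes p² to 𝔼L, and each star contributes 2p−o(1). This proves the claim. ∎

Wvhp ||S∩K|−p|K|| ≤ n^{0.4}. Given any such outcome of S∩K, the variable D has mean o(√n) and variance (1+o(1))σ². So (1) gives

$$\mathbb P(-L\le D<0)\ge(1-o(1))\,\kappa\,\mathbb EL-o(1/n).\tag{10}$$

Next we compare D with D_r. Moving one vertex from B to A increases Δ by 2. It increases ℙ(D ≥ 0) by p·ℙ(D′ ∈ {−1,0}), where D′ is the imbalance of S on the other vertices. While Δ = o(√n), this increase is (2+o(1))pκ by (1). Since Δ ≡ r (mod 2), we obtain

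$$\mathbb P(D\ge0)-\mathbb P(D_r\ge0)=\kappa p(\Delta-r)+o(b\kappa).\tag{11}$$

Combining (4), (9), (10), (11) and the claim,

$$h(G,p)\ge\mathbb P(D\ge-L)-\mathbb P(D>L_A)-o(1/n)\ge\mathbb P(D_r\ge0)+(c-o(1))b\kappa.$$

This contradicts (8), and Theorem 2 follows. ∎

## 6. Proof of Theorem 3

Apply Proposition 4, and put ℓ₀ = ⌊n/(2d)⌋.

Suppose no cycle of G contains at least m vertices of every part. Then G[S] can be Hamiltonian only if S has fewer than m vertices in some part. This has probability e^{−Ω(n)}.

So assume that such a cycle exists. It does if G is Hamiltonian. It also does if G is ⌈4/ε²⌉-connected, because m² ≤ 4/ε² and, by a theorem of Dirac, any s vertices of an s-connected graph lie on a cycle (s ≥ 2). We prove that h(G,p) = Ω(n^{−ℓ₀/2}).

### Step 1: a bounded connecting forest

A similar reduction appears in [10]. Obtain G⁺ from G by making every part a clique. Among the cycles of G⁺ with at least m vertices in every part, choose one with the fewest edges between distinct parts, and orient it.

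Suppose two of its edges uu⁺ and vv⁺ both go from a part U to a different part U′. Replacing them by uv and u⁺v⁺ gives a cycle on the same vertices with fewer edges between parts, a contradiction. So the cycle leaves each part at most m−1 times, and therefore has an edge inside every part.

Let F₀ consist of the edges of the cycle between distinct parts. It is a linear forest in G with fewer than m² edges. Following the cycle gives an Euler tour of its reduced multigraph that visits every part. Thus F₀ is connecting. (If m = 1, it is empty.)

### Step 2: forests that cancel the expected imbalance

Balancing by linear forests is also used in [5, 7]. Here the forest must lie inside S.

The *type* of a stray edge is the unordered pair of classes, possibly equal, that contain its ends. Let N = O(1) be the number of possible types. Let H_t be the graph of stray edges of type t, and let e_t be its number of edges.

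Define w_t ∈ ℤ^ℓ as follows. Its j-th coordinate is the number of ends of a type-t edge in A_j, minus the number in B_j. Let **D** ∈ ℤ^ℓ have coordinates |A_j∩S|−|B_j∩S|. Comparing the degree sums of A_j and B_j gives

$$\mathbb E\mathbf D=\frac pd\sum_t e_tw_t.\tag{12}$$

Put χ = η/2. By Proposition 4(b), Σ_t d_{H_t}(v) ≤ (1−χ)d for every v. Hence the numbers

$$\pi_t(v)=p\left(\frac{(1+\chi)\,d_{H_t}(v)}{d}+\frac{\chi^2}{N}\right)$$

satisfy Σ_t π_t(v) ≤ p. Independently for each v, give it label t with probability π_t(v), a spare label with probability p−Σ_t π_t(v), and no label otherwise. We may take S to be the set of labelled vertices.

For each t, apply Lemma 5 to H_t and the vertices with label t. Use the constant edge weight (1+χ)p/d, and δ = χ/(1+χ). It follows that wvhp G[S] contains vertex-disjoint linear forests F_t ⊆ H_t with

$$e(F_t)\ge 2pe_t/d-n^{1/4}\quad\text{for all }t.\tag{13}$$

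### Step 3: a reserve matching

By Proposition 4(a), ℓ ≤ ℓ₀+1. If ℓ ≤ ℓ₀, let M be the empty matching.

Suppose ℓ = ℓ₀+1. Then 2ℓd ≥ n+1, and Proposition 4(a) forces k = 0. Let X be the vertex set of a maximal matching of stray edges, and put s = |X|. We claim that s = Ω(√n).

We may assume s ≤ √n. Write |A_j∖X| = d−a_j and |B_j∖X| = d−b_j. Each vertex of A_j∖X has all its neighbours in B_j∪X, so it has at least b_j neighbours in X. Likewise each vertex of B_j∖X has at least a_j neighbours in X. Thus a_j, b_j ≤ s. Also

$$\sum_j(a_j+b_j)=2\ell d-n+s\ge s+1,$$

so |a_j|, |b_j| ≤ 2ℓs. Counting edges into X gives

$$ds\ge\sum_j\big(b_j(d-a_j)+a_j(d-b_j)\big)\ge d(s+1)-8\ell^3s^2.$$

Hence s ≥ √(d/(8ℓ³)), as claimed.

We can therefore choose a matching M with Θ(√n) edges, vertex-disjoint from F₀, whose edges are all stray and of the same type. Write w for the vector of this type. Since k = 0, we have w ≠ 0. When M is empty, put w = 0.

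In either case, wvhp S contains at least p²|M|/2 edges of M.

### Step 4: hitting an exact imbalance

Let R = V(F₀)∪V(M), so |R| = O(√n). Let f_t be the largest even integer not exceeding

$$\max\{0,\ 2pe_t/d-n^{1/4}-2|R|\}.$$

By (13), wvhp G[S∖R] contains vertex-disjoint linear forests F′_t ⊆ H_t with exactly f_t edges each.

Let w(F₀) be the sum of the type vectors of the edges of F₀. Its coordinates are even, because F₀ is connecting. For integers 0 ≤ i ≤ p²|M|/4, define

$$\mathbf z_i=\tfrac12\Big(w(F_0)+\sum_tf_tw_t\Big)+i\,w.$$

These are distinct points of ℤ^ℓ that do not depend on S. By (12), each is within O(√n) of 𝔼**D**.

Suppose that the above wvhp events and Proposition 4(c) hold, that V(F₀) ⊆ S, and that **D** = **z**_i. Let F be the vertex-disjoint union of F₀, the forests F′_t, and 2i edges of M lying in S. We check the conditions of Proposition 4(c).

- The reduced multigraph of F contains that of F₀, so it is connected.
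- Its degree at a part U is congruent to d_F(U) modulo 2. This is even, since we added an even number of edges of each type to F₀.
- Equation (2) holds by the definition of **z**_i.
- We have e(F) ≤ 2mρn²/d+O(√n) ≤ √ρ·n.

So G[S] is Hamiltonian.

The event V(F₀) ⊆ S has probability at least p^{2m²}. Given this event, the coordinates of **D** are independent, and (1) shows that **D** equals each **z**_i with probability Ω(n^{−ℓ/2}). The wvhp events fail with probability smaller than any fixed power of 1/n. Therefore

$$h(G,p)=\Omega\big((1+|M|)\,n^{-\ell/2}\big)=\Omega(n^{-\ell_0/2}).$$

### Sharpness

We may assume ℓ₀ ≥ 1. Write ⌊n/2⌋ = n₁+…+n_{ℓ₀} with every n_j ≥ d. Let G_j be the bipartite graph with vertices u_i^j, v_i^j (i ∈ ℤ_{n_j}) and edges u_i^j v_{i+s}^j for 0 ≤ s < d. The edges with s ∈ {0,1} form a Hamilton cycle of G_j.

Delete the edges u₀^j v₀^j and add the edges v₀^j u₀^{j+1}, with j taken cyclically. The resulting graph is d-regular and has a Hamilton cycle obtained by joining the cycles above.

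If n is odd, then d is even. In that case delete d/2 disjoint edges of G₁, exactly one of which lies on this Hamilton cycle, and join a new vertex to their ends. We now have a Hamiltonian d-regular graph G on n vertices.

Every cycle of G uses at most four edges outside the graphs G_j. So if G[S] is Hamiltonian, then for every j the numbers of vertices of S in the two classes of G_j differ by at most 2. By (1) and independence, this has probability O(n^{−ℓ₀/2}). ∎
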